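\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,stmaryrd}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\def\bP{\mathbb P}\def\bE{\mathbb E}\def\bN{\mathbb N}\def\bZ{\mathbb Z}\def\bR{\mathbb R}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cI{\mathcal I}\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\e{\varepsilon}\def\dd{\mathrm d}
\def\bx{\boldsymbol x}\def\by{\boldsymbol y}
\def\ug{\underline\gamma}
\def\NN{\llbracket N\rrbracket}
\def\tZ{\tilde Z_{N,\beta}^{\omega,h}}
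\def\tP{\tilde{\mathbb P}_{N,\beta}^{\omega,h}}

\begin{document}

\title[Phase transition of the Wick-ordered pinning model]{On the phase transition of the
Wick-ordered pinning model in correlated Gaussian environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wick-ordered pinning model at fixed disorder strength $\beta$. The renewal has
tail exponent $\alpha>0$, and the Gaussian environment has non-summable covariance
$n^{2H-2}$, $\frac12<H<1$. We prove that the model has a localization transition, and we
compute the free energy and the contact profile in terms of the critical point. We then show
that disorder is relevant for all $\alpha$, $H$ and $\beta>0$, including the region
$\alpha+H<1$ where the Weinrib--Halperin criterion predicts irrelevance: the critical point is
always shifted, and the correlation length always diverges faster than any power. The
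Weinrib--Halperin line governs the size of the shift. As $\beta\downarrow0$, the shift is
polynomial in $\beta$ if $\alpha+H>1$, and its logarithm is of order $-\beta^{-2/(2H-1)}$ if
$\alpha+H\le1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Li, Song, Wei and Zhang \cite{LSWZ} introduced a Wick-ordered pinning model in order to test
the prediction of Weinrib and Halperin \cite{WH83} for non-summable correlations. They studied
it in the intermediate disorder regime, where the disorder strength vanishes as the system
grows. In this paper the disorder strength is fixed. We show that the model has a phase
transition, and we decide the question of disorder relevance in its classical form, that is,
for the critical point and for the critical exponent.

\subsection{The Wick-ordered pinning model}\label{sec:model}

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be a renewal process on $\bN_0$, with law $\bP_\tau$,
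such that
\begin{equation}\label{e:K}
K(n):=\bP_\tau(\tau_1=n)=\frac{L(n)}{n^{1+\alpha}},\quad n\geq1,\qquad\sum_{n\ge1}K(n)=1.
\end{equation}
Here $\alpha>0$, and $L$ is positive and slowly varying. The environment
$\omega=(\omega_n)_{n\in\bZ}$ is a stationary centered Gaussian sequence, independent of
$\tau$, with law $\bP$. Its covariance $\gamma(n):=\bE[\omega_0\omega_n]$ satisfies
\begin{equation}\label{e:gamma}
\gamma(n)>0\ \text{ for all }n,\qquad\gamma(n)\sim|n|^{-a}\ \text{ as }|n|\to\infty,
\qquad a:=2-2H\in(0,1).
\end{equation}
This is the setting of \cite{LSWZ}, with the additional requirement that $\gamma$ be positive.
It includes $\gamma(n)=(1+|n|)^{-a}$ and, up to a constant factor, fractional Gaussian noise.

For finite sets $S,S'\subset\bZ$ we write
\[
\omega(S):=\sum_{s\in S}\omega_s,\qquad
\cE(S,S'):=\sum_{s\in S}\sum_{s'\in S'}\gamma(s-s'),\qquad\cE(S):=\cE(S,S).
\]
Let $\tau^N:=\tau\cap\{1,\dots,N\}$. For $\beta>0$ and $h\in\bR$, the \emph{Wick-ordered
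partition function} is
\begin{equation}\label{e:Z}
\tZ:=\bE_\tau\Big[\exp\Big\{\beta\omega(\tau^N)-\frac{\beta^2}2\cE(\tau^N)+h|\tau^N|\Big\}\Big].
\end{equation}
We denote by $\tP$ the corresponding Gibbs measure. The mean of \eqref{e:Z} is the partition
function of the homogeneous pinning model. Hence the annealed critical point is $0$, and the
annealed correlation length exponent is $1/(\alpha\wedge1)$ (see \cite{Gia11}).

\subsection{The Weinrib--Halperin prediction and earlier work}\label{sec:history}

For i.i.d.\ environments, weak disorder changes neither the critical point nor the critical
exponent when $\alpha<\frac12$ \cite{Ale08,Ton08}. It changes both when $\alpha>\frac12$
\cite{AZ09,DGLT09,GT06}. This is the Harris criterion. Summable Gaussian correlations are
studied in \cite{Ber13,BP15,GLZ26}.

For correlations $n^{-a}$ with $a<1$, the argument of \cite{WH83} moves the threshold to
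$\alpha=a/2$. Weak disorder should thus be irrelevant if $\alpha+H<1$. It should be relevant if
$\alpha+H>1$, with the new correlation length exponent $2/a$. Berger \cite{Ber13,Ber14} found
that this cannot be tested on the model without Wick ordering, because that model is localized
for every $h$.

This obstruction motivated the study of scaling limits. For $\alpha<1$, take
$\beta_N=\hat\beta L(N)N^{1-\alpha-H}$ and $h_N=\hat hL(N)N^{-\alpha}$. It is proved in
\cite{LSWZ} that \eqref{e:Z} then has a non-trivial limit when $\alpha>\frac12$, and for
small couplings and suitable $L$ when $\alpha=\frac12$, while its second moment blows up when
$\alpha<\frac12$. For $\alpha\le\frac12$, $\alpha+2H>2$ and $h=0$, a continuum $L^1$ object
was constructed in \cite{LSWZ26}, and Song, Wang and Wei \cite{SWW26} proved convergence to
it. In \cite{SWW26}, relevance in the rest of the region $\alpha+H>1$ and irrelevance in the
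region $\alpha+H<1$ are listed as open. It is also pointed out there that, without a critical
exponent, even a criterion for irrelevance is missing.

Finally, we recall the prediction of Tang and Chat\'e \cite{TC01} and of Derrida and Retaux
\cite{DR14} that relevant i.i.d.\ disorder makes the correlation length diverge faster than
any power. The corresponding essential singularity was proved for a recursive toy model in
\cite{CDDHLS}. For the i.i.d.\ pinning model, the smoothing inequality \cite{GT06} shows that
the critical exponent is at least $2$.

\subsection{Main results}

We assume \eqref{e:K} and \eqref{e:gamma} throughout. For a finite measure $\nu$ on $[0,1]$,
let $\cI(\nu):=\iint|x-y|^{-a}\nu(\dd x)\nu(\dd y)$. Among probability measures, $\cI$ has a
unique minimizer $\mu_H$, which is the Beta$(\frac32-H,\frac32-H)$ distribution, and
\begin{equation}\label{e:cap}
\kappa_H:=\frac1{\cI(\mu_H)}=\frac{\Gamma(\frac32-H)}{\Gamma(3-2H)\Gamma(H-\frac12)}
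\end{equation}
(see \cite[Chapter II]{Lan72}). Our first result says that Wick ordering restores the phase
transition, on the scale $N^{2-2H}$.

\begin{theorem}\label{thm1}
For every $\beta>0$ there is $h_c(\beta)\in[0,\infty)$ such that, for every $h\in\bR$ and
$\bP$-a.e.\ $\omega$,
\begin{equation}\label{e:F}
\lim_{N\to\infty}\frac1{N^{2-2H}}\log\tZ=\frac{\kappa_H}{2\beta^2}\big(h-h_c(\beta)\big)_+^2 .
\end{equation}
Moreover, for $\bP$-a.e.\ $\omega$, in $\tP$-probability and in the weak topology,
\begin{equation}\label{e:profile}
\frac1{N^{2-2H}}\sum_{n\in\tau^N}\delta_{n/N}\longrightarrow
\frac{\kappa_H}{\beta^2}\big(h-h_c(\beta)\big)_+\,\mu_H,\quad\text{as }N\to\infty.
\end{equation}
\end{theorem}

The second result compares $h_c(\beta)$ with the annealed critical point $0$.

\begin{theorem}\label{thm2}
For all $\alpha>0$, $H\in(\frac12,1)$ and $\beta>0$, we have $h_c(\beta)>0$. If moreover
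$0<\inf_nL(n)\le\sup_nL(n)<\infty$, then the following holds as $\beta\downarrow0$.

\textbf{Case (1):} If $\alpha+H\le1$, then $-\log h_c(\beta)\asymp\beta^{-\frac2{2H-1}}$.

\textbf{Case (2):} If $\alpha+H>1$ and $\alpha<1$, then
$h_c(\beta)\asymp\beta^{\frac\alpha{\alpha+H-1}}$.

\textbf{Case (3):} If $\alpha>1$, then
$h_c(\beta)\asymp\beta^{\frac1H}|\log\beta|^{1-\frac1{2H}}$. If $\alpha=1$, then
$h_c(\beta)=\beta^{\frac1H+o(1)}$.
\end{theorem}

The third result concerns the critical behavior. We define the \emph{correlation length} as
the last size at which the system still looks delocalized:
\[
\xi(\beta,h):=\sup\big\{N\in\bN_0:\ \bP\big(\tZ\le2\big)\ge\tfrac12\big\}.
\]
It is finite for $h>h_c(\beta)$ by Theorem \ref{thm1}. For $\beta=0$ this definition gives the
usual behavior $\xi=h^{-1/(\alpha\wedge1)+o(1)}$.

\begin{theorem}\label{thm3}
Let $\alpha>0$, $H\in(\frac12,1)$, $\beta>0$, and let $\e,A>0$. Then $\bP$-a.s., for all large
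$N$,
\begin{equation}\label{e:contacts}
\sup_{h\le h_c(\beta)+N^{-\e}}\tP\big(|\tau^N|\ge N^\e\big)\le N^{-A}.
\end{equation}
Moreover, in $\bP$-probability,
\begin{equation}\label{e:critZ}
\sup_{h\le h_c(\beta)+N^{-\e}}\bigg|\frac{\log\tZ}{\log N}+\alpha\bigg|\longrightarrow0,
\quad\text{as }N\to\infty.
\end{equation}
Consequently, the correlation length exponent is infinite:
\begin{equation}\label{e:nu}
\lim_{h\downarrow h_c(\beta)}\frac{\log\xi(\beta,h)}{|\log(h-h_c(\beta))|}=\infty .
\end{equation}
\end{theorem}

\begin{remark}
Theorems \ref{thm2} and \ref{thm3} confirm relevance in the whole region $\alpha+H>1$. In Case
(2), $h_c(\beta_N)$ has the order of the field $h_N$ used in \cite{LSWZ}. The two other parts
of the Weinrib--Halperin prediction fail for the Wick-ordered model.

First, there is no irrelevant regime. A run of $m$ consecutive contacts has probability
$K(1)^m$, whereas the variance of its energy is of order $\beta^2m^{2H}$. Runs longer than
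$\beta^{-2/(2H-1)}$ are therefore strongly disordered, and Case (1) shows that they determine
the order of $\log h_c$. Rare events are also known to invalidate the Harris criterion for
heavy-tailed environments \cite{LS17}.

Second, the exponent is never $2/a$. Formula \eqref{e:F} shows that $\log\tZ$ is asymptotically
a function of $N(h-h_c)^{2/a}$, which is the Weinrib--Halperin scaling variable. By Theorem
\ref{thm3}, however, this asymptotic regime starts only at lengths larger than every power of
$(h-h_c)^{-1}$.
\end{remark}

\begin{remark}
Our results concern the Wick-ordered model only. We do not obtain the rate of divergence in
\eqref{e:nu}; by analogy with \cite{DR14}, one may expect $\log\xi=(h-h_c)^{-1/2+o(1)}$ when
$L$ is constant. We also do not address the convergence of the rescaled partition functions
conjectured in \cite{LSWZ}.
\end{remark}

Let us describe the methods and their sources. We index partition functions by the number of
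contacts instead of the length. Pieces of trajectory can then be glued across hierarchically
spaced gaps at a polynomial cost, which replaces the missing renewal structure. The lower
bounds in Theorem \ref{thm2} use fractional moments, as in \cite{DGLT09}, with Kahane's
inequality in place of a change of measure. The upper bounds combine Toninelli's replica
coupling \cite{Ton08} with a truncation of the local density of contacts.

For Theorem \ref{thm3}, we consider the largest $\theta$ for which the $\theta$-th moment does
not grow exponentially at $h_c$. Since $h_c>0$, we have $\theta<1$. There are very short
stretches of environment that yield a gain $t$ with probability about $t^{-\theta}$. A
trajectory with $N^\e$ contacts offers so many places to visit such a stretch that the
$\theta$-th moment would be too large. Rare stretches underlie the smoothing inequality
\cite{GT06}. The idea of producing them from a critical moment exponent is taken from Junk's
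work \cite{Junk} on directed polymers in weak disorder.

\begin{notations}
We write $\NN:=\{1,\dots,N\}$ and $\bar K(n):=\bP_\tau(\tau_1>n)$. Sets $S$ are finite, non-empty
subsets of $\bZ$, and families $\cA$ of such sets are finite. For a random variable $X\ge0$, let
$\|X\|_\theta:=\bE[X^\theta]^{1/\theta}$ if $\theta\in(0,1]$, and
$\|X\|_0:=\exp\bE[\log X]$. For a centered Gaussian variable $X$, let
$\exp^\diamond(X):=\exp(X-\frac12\bE[X^2])$. We write $f\asymp g$ if $cg\le f\le Cg$. The
positive constants $c,C$ may change from line to line. In Lemma \ref{lem:glue} and in Section
\ref{sec:shift} they do not depend on $\beta$.
\end{notations}

Section \ref{sec:pre} collects the Gaussian tools and defines $h_c$. Theorems \ref{thm1},
\ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:free}, \ref{sec:shift} and
\ref{sec:crit}. Three auxiliary lemmas are proved in Appendix \ref{app}.

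\section{Preliminaries on Gaussian inequalities and moment exponents}\label{sec:pre}

By Potter's bounds and Karamata's theorem \cite{BGT89},
\begin{equation}\label{e:potter}
c\,(m/n)^{2+\alpha}K(m)\le K(n)\le CK(m)\quad\text{for }m\le n,\qquad
\bar K(n-1)\asymp nK(n).
\end{equation}
For $0<b<\alpha\wedge1$, subadditivity and Markov's inequality give
\begin{equation}\label{e:mom}
\bE_\tau[\tau_k^b]\le Ck,\qquad\sup_n\bP_\tau(\tau_k=n)\ge ck^{-1/b}.
\end{equation}
Let $\ug(n):=\min_{|m|\le|n|}\gamma(m)$. By \eqref{e:gamma}, we have $\ug(n)\sim|n|^{-a}$,
$\gamma(n)\asymp\ug(n)\asymp(1+|n|)^{-a}$, and $\cE(S)\le C|S|^{2H}$.

For $S=\{s_1<\dots<s_k\}$ and a family $\cA$, define
\[
\pi(S):=\prod_{i=1}^{k-1}K(s_{i+1}-s_i),\qquad
w_h(S):=\pi(S)e^{h|S|}\exp^\diamond(\beta\omega(S)),\qquad Z_h(\cA):=\sum_{S\in\cA}w_h(S).
\]
With this notation,
\begin{equation}\label{e:rep}
\tZ=\bar K(N)+\sum_{S\subset\NN}K(\min S)\,w_h(S)\,\bar K(N-\max S).
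\end{equation}
If $\max S<\min S'$, then
\begin{equation}\label{e:sub}
w_h(S\cup S')=w_h(S)w_h(S')K(\min S'-\max S)e^{-\beta^2\cE(S,S')}\le w_h(S)w_h(S').
\end{equation}
Let $\cS(k,n)$ be the family of sets with $k$ points, minimum $0$ and maximum $n$. We put
\[
Z_h(k,n):=Z_h(\cS(k,n)),\qquad U_{N,h}:=\sum_{S\subset\NN}w_h(S).
\]

\subsection{Gaussian inequalities}

We use Kahane's inequality \cite{Kah85}, Pitt's theorem \cite{Pit82} and Gaussian
concentration \cite[Theorem 5.5]{BLM13} in the following forms.

\begin{lemma}\label{lem:gauss}
Let $(X_i)$ and $(Y_i)$ be centered Gaussian vectors indexed by the same finite set, and let
$p_i>0$.
\begin{enumerate}
\item[(i)] If $V\ge0$ and $\bE[X_iX_j]\ge\bE[Y_iY_j]+V$ for all $i,j$, then for
$\theta\in(0,1)$,
\[
\Big\|\sum_ip_i\exp^\diamond(X_i)\Big\|_\theta\le
e^{-(1-\theta)V/2}\Big\|\sum_ip_i\exp^\diamond(Y_i)\Big\|_\theta .
\]
\item[(ii)] If $\bE[X_iX_j]\ge0$ for all $i,j$, and $F_1,\dots,F_q$ are non-negative and
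coordinatewise non-decreasing, then $\bE[\prod_lF_l(X)]\ge\prod_l\bE[F_l(X)]$.
\item[(iii)] The variable $F=\log\sum_ip_ie^{X_i}$ satisfies
$\bE[e^{t(F-\bE F)}]\le\exp(\frac{t^2}2\max_i\bE[X_i^2])$ for all $t\in\bR$.
\end{enumerate}
\end{lemma}

In (i), the case $V>0$ follows from the case $V=0$ by adding one independent $N(0,V)$ variable
to all the $Y_i$. We record one consequence of (i). Let $\cA_1,\dots,\cA_q$ be families of
subsets of $q$ disjoint intervals. Suppose that $\sum_{i\ne j}\cE(S_i,S_j')\ge V\geq0$ whenever
$S_i,S_i'\in\cA_i$ for all $i$. Comparing with $q$ independent environments, we get
\begin{equation}\label{e:decouple}
\Big\|\sum_{S_1\in\cA_1,\dots,S_q\in\cA_q}e^{-\beta^2\sum_{i<j}\cE(S_i,S_j)}
\prod_{i=1}^qw_h(S_i)\Big\|_\theta
\le e^{-(1-\theta)\beta^2V/2}\prod_{i=1}^q\|Z_h(\cA_i)\|_\theta .
\end{equation}

\subsection{Gluing and moment exponents}

Equally spaced pieces of trajectory would have an unbounded interaction per piece, because
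$\gamma$ is not summable. Hierarchical spacing avoids this at a bounded extra cost per piece.

\begin{lemma}\label{lem:glue}
Let $\cA$ be a family of subsets of $\{0,\dots,n\}$, each with at most $k$ points, and let
$G\in\bN$. Assume that $G\ge n$ or that $\cA\subset\cS(k,n)$. For each $j\in\bN$ there are
translates $\cA_1,\dots,\cA_j$ of $\cA$, an integer $n_j\le(n+G)j^C$, and a family $\cA^{(j)}$
of subsets of $\{0,\dots,n_j\}$, such that
\[
Z_h(\cA^{(j)})\ge\prod_{i=1}^j\big(gZ_h(\cA_i)\big),\qquad
g:=cK(G)\exp(-C\beta^2k^2G^{-a}).
\]
If $\cA\subset\cS(k,n)$, then $\cA^{(j)}\subset\cS(jk,n_j)$.
\end{lemma}

\begin{proof}
Fix an integer $M$ with $M^a\ge4$, and let $2^{v(i)}$ be the largest power of two dividing $i$.
Starting from $0$, place $j$ translates of $\{0,\dots,n\}$, with distance $GM^{v(i)}$ between
the $i$-th and the $(i+1)$-th. Let $n_j$ be the last point covered. Let $\cA_i$ be the
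corresponding translates of $\cA$, and let $\cA^{(j)}$ consist of all unions
$S_1\cup\dots\cup S_j$ with $S_i\in\cA_i$.

The jump from $S_i$ to $S_{i+1}$ has length between $GM^{v(i)}$ and $3GM^{v(i)}$. By
\eqref{e:potter} and $\sum_{i\le j}v(i)\le j$, these jumps have total weight at least
$(cK(G))^j$. Among $d$ consecutive integers, one has $v\ge\lfloor\log_2d\rfloor$. Hence
$\cE(S_i,S_{i+d})\le Ck^2G^{-a}d^{-2}$, which is summable in $d$. The claim follows from
\eqref{e:sub}.
\end{proof}

For $\cA=\cS(k,n)$ we always take $G=\lceil k^{2/a}\rceil$. Then
\begin{equation}\label{e:Dk}
g\ge1/D_k,\qquad\text{where }D_k:=e^{C(1+\beta^2)}k^C .
\end{equation}

\begin{definition}
For $\theta\in[0,1]$, let
\[
\Lambda(\theta):=\limsup_{k\to\infty}\frac1k\sup_n\log\|Z_0(k,n)\|_\theta,\qquad
h_c=h_c(\beta):=-\Lambda(0).
\]
\end{definition}

\begin{proposition}\label{prop:Lambda}
For $\theta\in[0,1]$,
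\begin{equation}\label{e:sup}
\Lambda(\theta)=\sup_{k,n}\frac1k\log\frac{\|Z_0(k,n)\|_\theta}{D_k}.
\end{equation}
The function $\Lambda$ is finite, non-decreasing, left-continuous on $(0,1]$ and continuous at
$0$, and $\Lambda(1)=0$. If $\theta\in(0,1)$ and $h+\Lambda(\theta)\le0$, then for all $k,n,N$,
\begin{equation}\label{e:apriori}
\|Z_h(k,n)\|_\theta\le D_k,\qquad\bE[U_{N,h}^\theta]\le N^3D_N .
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{lem:glue} and \ref{lem:gauss}(ii) give
$\|Z_0(jk,n_j)\|_\theta\ge(\|Z_0(k,n)\|_\theta/D_k)^j$. This proves ``$\ge$'' in \eqref{e:sup}.
The converse holds because $\log D_k=o(k)$. Thus $\Lambda$ is a supremum of continuous
non-decreasing functions, so it is bounded below, non-decreasing and left-continuous. Since
$\|Z_0(k,n)\|_1=\bP_\tau(\tau_{k-1}=n)$, \eqref{e:mom} gives $\Lambda(1)=0$. The bounds
\eqref{e:apriori} follow from \eqref{e:sup} and the subadditivity of $x\mapsto x^\theta$.

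It remains to prove continuity at $0$. Fix $\theta_1\in(\frac1{1+\alpha},1)$. Split $\cS(k,n)$
into $\cA=\{S:\cE(S)\le Mk\}$ and its complement $\cB$. If $M$ is large enough, then for all
$k,n$,
\[
\bE[Z_0(\cB)^{\theta_1}]\le\Big(\sum_{m\ge1}K(m)^{\theta_1}\Big)^{k-1}
e^{-\theta_1(1-\theta_1)\beta^2Mk/2}\le e^{\theta_1k\Lambda(0)}.
\]
Lemma \ref{lem:gauss}(iii) gives
$\|Z_0(\cA)\|_\theta\le e^{\theta\beta^2Mk/2}\|Z_0(k,n)\|_0$. For $0<\theta\le\theta_1$ we have
$\|Z_0(k,n)\|_\theta^\theta\le\|Z_0(\cA)\|_\theta^\theta+\|Z_0(\cB)\|_{\theta_1}^\theta$.
Therefore $\Lambda(\theta)\le\Lambda(0)+\theta\beta^2M/2$.
\end{proof}

\section{The free energy}\label{sec:free}

\subsection{The long-range part of the energy}

Let $m=m_N:=\lceil(\log N)^3\rceil$. For $S=\{s_1<\dots<s_J\}\subset\NN$, define
\[
\cE^{\rm far}(S):=\sum_{i,i':\,|i-i'|\ge3m}\ug(s_i-s_{i'}).
\]
The next lemma says that this part of the Wick normalization is not compensated by the
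environment. It will be used again in Section \ref{sec:crit}.

\begin{lemma}\label{lem:far}
Let $\theta\in(0,1)$ and $h+\Lambda(\theta)\le0$. For large $N$, we have
$\bE[\Xi_N^\theta]\le N^4$, where
\[
\Xi_N:=\sum_{S\subset\NN}w_h(S)
\exp\Big\{\frac{1-\theta}2\beta^2\cE^{\rm far}(S)-\frac{|S|}{\log N}\Big\}.
\]
\end{lemma}

\begin{proof}
Cut a set with $J$ points into $q=\lceil J/m\rceil$ consecutive groups, all but the last of
size $m$. Let $x_l$ and $y_l$ be the smallest and largest points of the $l$-th group. We call
$(J,(x_l,y_l)_{l\le q})$ the skeleton of the set, and we put
\[
V:=2m^2\sum_{1\le l<l'\le q-1}\ug(y_{l'}-x_l).
\]
For a fixed skeleton, \eqref{e:decouple} applies with this $V$. By \eqref{e:sub} and
\eqref{e:apriori}, the sum of $w_h(S)$ over the sets with this skeleton has
$\|\cdot\|_\theta$ at most $e^{-(1-\theta)\beta^2V/2}D_m^q$.

Suppose that $i'-i\ge3m$, and that $s_i$ and $s_{i'}$ lie in the groups $l$ and $l'$. Then
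$l+1<l'-1$ and $s_{i'}-s_i\ge y_{l'-1}-x_{l+1}$. Hence $\cE^{\rm far}(S)\le V$. For each $J$
there are at most $N^{2q}$ skeletons, and $D_m\le N$ for large $N$. Therefore
\[
\bE[\Xi_N^\theta]\le\sum_{J=1}^NN^{3(1+J/m)}e^{-\theta J/\log N}\le N^4.\qedhere
\]
\end{proof}

\subsection{Convergence of the free energy and of the contact profile}

\begin{proof}[Proof of Theorem \ref{thm1}]
For a finite measure $\nu$ on $[0,1]$ with mass $|\nu|$, let
\[
\Phi(\nu):=(h-h_c)|\nu|-\frac{\beta^2}2\cI(\nu).
\]
This function is upper semicontinuous with compact superlevel sets. By \eqref{e:cap}, its
maximum is the right-hand side of \eqref{e:F}, and its unique maximizer is the right-hand side
of \eqref{e:profile}. Put $\nu_S:=N^{-a}\sum_{s\in S}\delta_{s/N}$. Let $\tZ(F)$ be the
partition function restricted to $\{\nu_{\tau^N}\in F\}$. It suffices to prove that, almost
surely,
\begin{equation}\label{e:LD}
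\limsup_{N\to\infty}\frac{\log\tZ(F)}{N^a}\le\sup_F\Phi\ \text{ for all closed }F,\qquad
\liminf_{N\to\infty}\frac{\log\tZ}{N^a}\ge\max\Phi .
\end{equation}

\textbf{Step (1): upper bound.} For $\delta\in(0,1)$, let $\cI_\delta$ be the energy with
kernel $(|x-y|+\delta)^{-a}$, and let
$\Phi_\delta(\nu):=(h-h_c+\delta)|\nu|-(1-\delta)\frac{\beta^2}2\cI_\delta(\nu)$. Choose
$\theta\in(0,\delta)$ with $\Lambda(\theta)<\Lambda(0)+\delta$, and apply Lemma \ref{lem:far}
with the field $-\Lambda(\theta)$. By the Borel--Cantelli lemma, a.s.\
$\Xi_N\le N^{6/\theta}$ for large $N$.

Uniformly in $n$, we have $\ug(n)\ge(1-o(1))(|n|+\delta N)^{-a}$. Hence, uniformly in $S$,
\[
N^{-a}\cE^{\rm far}(S)\ge(1-o(1))\,\cI_\delta(\nu_S)-6m\delta^{-a}N^{-a}|\nu_S| .
\]
It follows that, for large $N$ and all $S\subset\NN$,
\[
\Big(h+\Lambda(\theta)+\frac1{\log N}\Big)|S|-\frac{1-\theta}2\beta^2\cE^{\rm far}(S)
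\le N^a\Phi_\delta(\nu_S).
\]
By \eqref{e:rep}, we obtain $\tZ(F)\le(1+N^{6/\theta})\exp(N^a\sup_F\Phi_\delta)$. The functions
$\Phi_\delta$ are continuous, have compact superlevel sets, and decrease to $\Phi$ as
$\delta\downarrow0$. Thus $\sup_F\Phi_\delta\to\sup_F\Phi$ for closed $F$. This proves the
first bound in \eqref{e:LD}.

\textbf{Step (2): lower bound.} Fix $x,\e>0$ and a probability measure $\mu$ on $[0,1]$ with a
bounded positive density. By \eqref{e:sup}, there are $k,n$ with
$\bE\log(Z_h(k,n)/D_k)\ge k(h-h_c-\e)$. Let $q:=\lceil(\log N)^2\rceil$. Lemma \ref{lem:glue}
gives $n_q\le(\log N)^C$ such that
\[
\bE\log Z_h(qk,n_q)\ge qk(h-h_c-\e).
\]
Let $j:=\lfloor xN^a/(qk)\rfloor$, and let $t_i$ be the $\frac i{j+1}$-quantile of $\mu$, for
$0\le i\le j+1$. Then $|t_i-t_{i'}|\ge c|i-i'|/j$. As $a<1$, this bound controls the terms near
the diagonal, and so $j^{-2}\sum_{1\le i\ne i'\le j}|t_i-t_{i'}|^{-a}\to\cI(\mu)$.

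Restrict \eqref{e:rep} to unions of sets $S_i\in\cA_i:=\lceil Nt_i\rceil+\cS(qk,n_q)$,
$1\le i\le j$. Since $N/j\gg n_q$, these sets lie in disjoint subintervals of $\NN$, and,
uniformly in their choice,
\[
\sum_{i\ne i'}\cE(S_i,S_{i'})=(x^2\cI(\mu)+o(1))N^a .
\]
The $j+1$ connecting factors $K$ or $\bar K$ have product at least
$N^{-C(j+1)}=e^{-o(N^a)}$. Hence
\[
\log\tZ\ge\sum_{i=1}^j\log Z_h(\cA_i)-\frac{\beta^2}2x^2\cI(\mu)N^a-o(N^a).
\]
Lemma \ref{lem:gauss}(iii) applies to the last sum, with maximal variance at most
$CN^{2aH}$. Since $H<1$, the sum is a.s.\ within $o(N^a)$ of its mean. The $\liminf$ in
\eqref{e:LD} is therefore at least $\Phi(x\mu)-\e x$. To conclude, let $\e\to0$, let $\mu$ run
through the normalized truncations of the density of $\mu_H$, and optimize over rational $x$.
\end{proof}

\section{The critical point shift}\label{sec:shift}

Theorem \ref{thm2} is the combination of Propositions \ref{prop:pos}--\ref{prop:up2} below.
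Except in Proposition \ref{prop:pos}, we assume in this section that $L\asymp1$ and that
$\beta$ is small. For $\alpha<1$ we then have
\begin{equation}\label{e:ren}
u(n):=\bP_\tau(n\in\tau)\le C(1+n)^{\alpha-1},\qquad
\bP_\tau(\tau_k\ge x)\le\frac kx\,\bE_\tau[\tau_1\wedge x]\le Ckx^{-\alpha}.
\end{equation}
The first bound follows from the local renewal theorem \cite{Don97}.

\subsection{Lower bounds}

Let $W_k:=\bE_\tau[\exp^\diamond(\beta\omega(\{\tau_1,\dots,\tau_k\}))]$. Since
$W_k\ge K(1)Z_0(1+\cS(k,n))$, for $\theta\in(0,1)$ we have
\begin{equation}\label{e:W}
-\theta h_c\le\theta\Lambda(\theta)\le\limsup_{k\to\infty}\frac1k\log\bE[W_k^\theta].
\end{equation}
Suppose that the possible values of $\{\tau_1,\dots,\tau_k\}$ are divided into classes
$\mathcal C$, and that $\cE(S,S')\ge V(\mathcal C)\geq0$ for all $S,S'\in\mathcal C$.
Subadditivity and Lemma \ref{lem:gauss}(i) with $Y=0$ give
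\begin{equation}\label{e:classes}
\bE[W_k^\theta]\le\sum_{\mathcal C}\bP_\tau(\mathcal C)^\theta
e^{-\theta(1-\theta)\beta^2V(\mathcal C)/2}.
\end{equation}
Infinite classes are allowed, by monotone convergence.

\begin{proposition}\label{prop:pos}
For all $\beta>0$, we have $h_c(\beta)\ge\exp\{-C(1+\beta^{-2/(2H-1)})\}$.
\end{proposition}

\begin{proof}
Let $m\in\bN$ and $k:=m^3\lceil K(1)^{-m}\rceil\le e^{Cm}$. A \emph{run} is a sequence of $m$
consecutive increments equal to $1$. The event $F$ that the first $k$ increments contain no run
has probability at most $(1-K(1)^m)^{k/m}\le e^{-m^2}$. On $F^c$, let
$X\in\{1,\dots,\tau_k\}$ be the point where the first run ends.

For a trajectory with $jk+r$ steps, $0\le r<k$, we record for each of the first $j$ groups of
$k$ steps its length, whether it contains a run and, if so, where its first run ends. Two
trajectories with the same record share $m$ consecutive sites in each group that contains a
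run. Each such group contributes at least $m^2\ug(m)\ge cm^{2H}$ to $\cE(S,S')$. By
\eqref{e:classes}, $\bE[W_{jk+r}^\theta]\le\rho^j$, where
\[
\rho:=\sum_n\bP_\tau(\tau_k=n,F)^\theta+e^{-c\beta^2m^{2H}}
\sum_n\sum_{x=1}^n\bP_\tau(\tau_k=n,F^c,X=x)^\theta .
\]
Take $b=(\alpha\wedge1)/4$, and $\theta$ with $b\theta>2(1-\theta)$. By H\"older's inequality,
every non-negative array $(q_{n,x})_{1\le x\le n}$ satisfies
$\sum q_{n,x}^\theta\le C(\sum n^bq_{n,x})^\theta$. Using \eqref{e:mom}, and the
Cauchy--Schwarz inequality for the first sum, we get
\[
\rho\le Ck\big(e^{-\theta m^2/2}+e^{-c\beta^2m^{2H}}\big).
\]
Thus $\rho\le e^{-1}$ for $m=\lceil C'(1+\beta^{-2/(2H-1)})\rceil$ with $C'$ large. Then
\eqref{e:W} gives $h_c\ge1/k$.
\end{proof}

\begin{proposition}\label{prop:low}
The lower bounds on $h_c(\beta)$ in Cases (2) and (3) of Theorem \ref{thm2} hold.
\end{proposition}

\begin{proof}
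Fix $k,\ell\in\bN$. We now record the numbers
$d_i=\lfloor\tau_{ik}/\ell\rfloor-\lfloor\tau_{(i-1)k}/\ell\rfloor$, $i\le j$. Given the
record, the $i$-th group of $k$ points lies in a fixed interval of length $(d_i+1)\ell$, and
$|(\tau_{ik}-\tau_{(i-1)k})/\ell-d_i|<1$. By \eqref{e:W} and \eqref{e:classes},
\[
h_c\ge-\frac{\log\rho}{\theta k},\qquad
\rho:=\sum_{d\ge0}\bP_\tau\big(|\tau_k/\ell-d|<1\big)^\theta
e^{-c\beta^2k^2((d+1)\ell)^{-a}}.
\]
Suppose that $\bP_\tau(\tau_k\ge y\ell)\le\delta y^{-b}$ for all $y\ge y_0$. Choose $\theta$
with $b\theta>1-\theta$. Applying H\"older's inequality on dyadic ranges of $d$, we get for
every integer $d_0\ge2y_0+2$,
\[
\rho\le d_0\,e^{-c\beta^2k^2(d_0\ell)^{-a}}+C\delta^\theta d_0^{1-\theta-b\theta}.
\]

If $1-H<\alpha<1$, then \eqref{e:ren} allows $\ell=\lceil k^{1/\alpha}\rceil$, $b=\alpha$ and
$\delta=C$. Choose first $d_0$ large, and then $k=\lceil C'\beta^{-\alpha/(\alpha+H-1)}\rceil$
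with $C'$ large. This gives $\rho\le e^{-1}$ and $h_c\ge1/k$. If $\alpha=1$, the same argument
works with $\alpha$ replaced by any $b\in(1-H,1)$, and we let $b\uparrow1$.

If $\alpha>1$, take $\ell=k$ and $b\in(1,\alpha\wedge2)$. The von Bahr--Esseen inequality
$\bE_\tau|\tau_k-\bE_\tau\tau_k|^b\le Ck$ \cite{BE65} allows $\delta=Ck^{1-b}$ and
$y_0=2\bE_\tau[\tau_1]$. For $k=\lceil(\beta^{-2}|\log\beta|)^{1/(2H)}\rceil$ we obtain
$\rho\le k^{-c}$, and hence $h_c\ge ck^{-1}\log k$.
\end{proof}

\subsection{Upper bounds when \texorpdfstring{$\alpha+H>1$}{alpha+H>1}}

For a family $\cA$, let $\pi(\cA):=\sum_{S\in\cA}\pi(S)$, and let $Q_\cA$ be the probability
measure $\pi/\pi(\cA)$ on $\cA$. The replica coupling inequality of Lemma \ref{lem:replica}
reads
\begin{equation}\label{e:replica}
\bE\log Z_0(\cA)\ge\log\pi(\cA)-\log Q_\cA^{\otimes2}\big[e^{2\beta^2\cE(S,S')}\big].
\end{equation}
For $\alpha<1$ and an integer interval $B$ with $|B|$ points, we set
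\begin{equation}\label{e:IB}
I_B(S):=\Big(\frac{|S\cap B|}{|B|^\alpha}\Big)^p,\qquad p:=\frac1{1-\alpha}.
\end{equation}
By Lemma \ref{lem:IB}, $I_B(\tau)$ has exponential tails, uniformly in $B$.

\begin{proposition}\label{prop:up1}
The upper bounds on $h_c(\beta)$ in Cases (2) and (3) of Theorem \ref{thm2} hold.
\end{proposition}

\begin{proof}
Jensen's inequality gives $\bE\log Z_0(k,n)\ge\log\bP_\tau(\tau_{k-1}=n)-C\beta^2k^{2H}$. By
\eqref{e:mom} and \eqref{e:sup}, $h_c\le C(\log k+\beta^2k^{2H})/k$ for $k\ge2$. The choice
$k=\lceil(\beta^{-2}|\log\beta|)^{1/(2H)}\rceil$ settles Case (3).

Now let $a/2<\alpha<1$, and fix $b\in(a/2,\alpha\wedge a)$. Let $\ell$ be a large power of two.
By \eqref{e:ren}, there is an integer $k\asymp\ell^\alpha$ with
$\bP_\tau(\tau_{2k}\ge\ell)\le\frac14$. Call a set $S$ \emph{regular} if
\[
|S\cap B|\le M\ell^{\alpha-b}|B|^b\quad\text{for all intervals }B.
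\]
Every subinterval of $[0,\ell)$ is covered by two dyadic intervals of comparable length. So
the probability that $\tau\cap[0,\ell)$ is not regular is at most
$C\sum_{i\ge0}2^i\exp(-cM2^{i(\alpha-b)})$. We fix $M$ so that this is at most $\frac14$. Let
$\cA$ be the family of regular sets $S\subset[0,2\ell]$ with $\min S<\ell$ and $k\le|S|<2k$.
Summing over $\min S$ and $|S|$, we find $\pi(\cA)\ge\ell k/2$.

Fix $S\in\cA$, and let $v(n):=2\beta^2\mathbf 1_{[0,2\ell]}(n)\sum_{s\in S}\gamma(n-s)$. We
have $u(n)\le C\ell^{\alpha-b}(1+n)^{b-1}$ for $n\le2\ell$. Since $b<a<2b$ and $a<1$, for
$x\in[0,2\ell]$ we get
\[
\sum_{n\ge x}u(n-x)v(n)\le C\beta^2\ell^{\alpha-b}\sum_{s\in S}(1+|x-s|)^{b-a}
\le C\beta^2\ell^{2\alpha-a}.
\]
The second inequality uses regularity on dyadic shells around $x$. Take for $\ell$ the largest
power of two for which the right-hand side is at most $\frac14$. Then $e^v-1\le2v$. Expanding
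$\prod_{n\in x+\tau}(1+(e^{v(n)}-1))$ and using the renewal property, we obtain
\[
\bE_\tau\Big[\exp\sum_{n\in x+\tau}v(n)\Big]\le\sum_{q\ge0}2^{-q}=2 .
\]
Hence $Q_\cA^{\otimes2}[e^{2\beta^2\cE(S,S')}]\le4$. By \eqref{e:replica},
$\bE\log Z_h(\cA)\ge hk+\log(\ell k/8)$ for $h\ge0$.

Apply Lemma \ref{lem:glue} with $G=n=2\ell$, so that $g\ge c\ell^{-1-\alpha}$. For $h=C'/k$
with $C'$ large, we get $\bE\log U_{n_j+1,h}\ge j$ for all $j$, where $n_j$ grows polynomially
in $j$. If $h<h_c$, then $h+\Lambda(\theta)\le0$ for some $\theta\in(0,1)$, and
\eqref{e:apriori} gives $\bE\log U_{N,h}=O(\log N)$. This is a contradiction. Therefore
$h_c\le C'/k\asymp\beta^{\alpha/(\alpha+H-1)}$.
\end{proof}

\subsection{Upper bound when \texorpdfstring{$\alpha+H\le1$}{alpha+H<=1}}

\begin{proposition}\label{prop:up2}
If $\alpha+H\le1$, then $h_c(\beta)\le\exp(-c\beta^{-2/(2H-1)})$.
\end{proposition}

\begin{proof}
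Here $2\alpha\le a<1$. Let $N$ be large, $k:=\lceil N^{\alpha/2}\rceil$ and
$\lambda:=C_1\log N$. Call a set $S$ \emph{good} if $S\subset[0,N]$ and $I_B(S)\le\lambda$ for
all intervals $B$; it is enough to check this for $B\subset[0,N]$. Let $\tau'$ be an
independent copy of $\tau$, and put $S=\{\tau_0,\dots,\tau_{k-1}\}$ and
$S'=\{\tau_0',\dots,\tau'_{k-1}\}$. By \eqref{e:ren} and Lemma \ref{lem:IB}, $S$ is good with
probability at least $\frac12$ if $C_1$ is large. We claim that there is $c_1>0$ such that
\begin{equation}\label{e:second}
\beta^2\lambda^{1-a}\le c_1\quad\Longrightarrow\quad
\bE_{\tau,\tau'}\big[e^{2\beta^2\cE(S,S')};\ S,S'\text{ good}\big]\le N^C .
\end{equation}
Assume this for the moment. For some $n\le N$, the family $\cA$ of good sets in $\cS(k,n)$ has
$\pi(\cA)\ge1/(2N+2)$. By \eqref{e:replica} and \eqref{e:sup}, we get $h_c\le Ck^{-1}\log N$.
Since $1-a=2H-1$, we may take $\log N\asymp\beta^{-2/(2H-1)}$, which proves the proposition.
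It remains to prove \eqref{e:second}.

\textbf{Step (1): reduction to a dyadic kernel.} Let $r_0\in(2N,4N]$ be a power of two, and
let $z$ be uniform in $\{0,\dots,r_0-1\}$. Let $\cD$ be the tree of intervals obtained by
repeatedly halving $[-z,2r_0-z)\cap\bZ$. Take $x,y\in[0,N]$, and let $r\geq1$ be the smallest
power of two with $r\ge2|x-y|$. With probability at least $\frac12$, the points $x$ and $y$ lie
in the same interval of $\cD$ of length $r$. Hence $\cE(S,S')$ is at most $C$ times the average
over $z$ of
\[
\cE_\cD:=\sum_{B\in\cD}|B|^{-a}|S\cap B|\,|S'\cap B| .
\]
By Jensen's inequality, it suffices to prove \eqref{e:second} with $C\cE_\cD$ in place of
$\cE(S,S')$, for each fixed $z$.

\textbf{Step (2): a deterministic bound.} Let $\cT$ be the subtree of the intervals of $\cD$
that meet both $\tau$ and $\tau'$. Let $\cP$ consist of the singletons in $\cT$ and of the
intervals of $\cD\setminus\cT$ whose parent is in $\cT$. Then $\cP$ is a partition of the root
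into at most $2|\cT|$ cells, and each $B\in\cT$ is a union of cells.

Let $f$ be equal to $|S\cap P|/|P|$ on each $P\in\cP$, and let $f^*\le1$ be its dyadic maximal
function. If $S$ is good, $B\in\cT$ and $x\in B$, then
$|S\cap B|/|B|\le f^*(x)\wedge(\lambda/|B|)^{1-\alpha}$. Following Hedberg \cite{Hed72}, we
split the next sum at $|B|=\lambda f^*(x)^{-p}$ and obtain
\[
\sum_{B\in\cT:\,B\ni x}|B|^{-a}|S\cap B|\le C\lambda^{1-a}f^*(x)^{1-p(1-a)}
\le C\lambda^{1-a}f^*(x)^{p-1}.
\]
The last inequality uses $a\ge2\alpha$. Multiply by $f(x)$ and sum over $x$. Since $f\le f^*$,
Doob's maximal inequality gives
\[
\sum_{B\in\cT}|B|^{-a}|S\cap B|^2\le C\lambda^{1-a}\sum_xf(x)^p
=C\lambda^{1-a}\sum_{P\in\cP}I_P(S).
\]
The same holds for $S'$, and only intervals in $\cT$ contribute to $\cE_\cD$. Thus, when $S$
and $S'$ are good,
\[
\cE_\cD\le C\lambda^{1-a}Y,\qquad Y:=\sum_{P\in\cP}\big(I_P(\tau)+I_P(\tau')\big).
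\]

\textbf{Step (3): exponential moments of $Y$.} There are at most $4^n$ subtrees of $\cD$ that
contain the root and have $n$ vertices. A union bound and Lemma \ref{lem:IB} give
$\bE_{\tau,\tau'}[e^{c_0Y};|\cT|=n]\le C^n$. Lemma \ref{lem:tree} gives
$\bP_{\tau,\tau'}(|\cT|=n)\le N^Ce^{-cn}$. By H\"older's inequality, for a small constant
$\e>0$,
\[
\bE_{\tau,\tau'}[e^{\e c_0Y}]\le\sum_nC^{\e n}\big(N^Ce^{-cn}\big)^{1-\e}\le N^{C'}.
\]
This proves \eqref{e:second}.
\end{proof}

\section{The critical behavior}\label{sec:crit}

In this section $\beta>0$ is fixed and $L$ is arbitrary. We call a pair
$(h,\theta)\in\bR\times(0,1)$ \emph{critical} if
\[
h+\Lambda(\theta)\le0<h+\Lambda(\theta')\quad\text{for all }\theta'\in(\theta,1].
\]

\subsection{Insertion of rare stretches}

We first construct the rare stretches.

\begin{lemma}\label{lem:stretch}
Let $(h,\theta)$ be critical and $\e>0$. For large $N$ there are $k_N\le C_\e\log N$ and
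$\ell_N\le(\log N)^{C_\e}$ such that
$\bP\big(Z_h(k_N,\ell_N)\ge N^{3/\theta}\big)\ge N^{-3-\e}$.
\end{lemma}

\begin{proof}
Let $\theta'':=(1+\e/4)\theta$ and $\theta'\in(\theta,\theta''\wedge1)$. Since
$h+\Lambda(\theta')>0$, the $\theta'$-th moments of the variables $Z_h(k,n)/D_k$ are
unbounded. Hence there are $k,n$ and $y\ge2$ with $\bP(Z_h(k,n)/D_k\ge y)\ge y^{-\theta''}$.
Let $q$ be the smallest integer with $y^q\ge N^{3/\theta}$. Lemmas \ref{lem:glue} and
\ref{lem:gauss}(ii) give
\[
\bP\big(Z_h(qk,n_q)\ge N^{3/\theta}\big)\ge y^{-q\theta''}\ge y^{-\theta''}N^{-3-3\e/4}.
\]
We take $k_N=qk$ and $\ell_N=n_q$.
\end{proof}

Let $R=R_N:=\lceil\exp\sqrt{\log N}\rceil$. This scale is $N^{o(1)}$, and it exceeds every power
of $\log N$. For $\eta\in(0,1)$, we say that a point $x\in S$ is \emph{$\eta$-thin} in $S$ if
\[
\sum_{s\in S}(R+|s-x|)^{-a}\le\eta .
\]
Let $\mathcal X_j$ be the set of $\bx\in\NN^j$ with $x_{i+1}-x_i\ge3R$ for all $i<j$. For
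$\bx\in\mathcal X_j$, let $\cA_{\bx}$ be the family of sets $S\subset\NN$ that contain
$x_1,\dots,x_j$ as $\eta$-thin points. The following estimate is the key step. It is essential
that $C_0$ does not depend on $j$.

\begin{proposition}\label{prop:key}
Let $(h,\theta)$ be critical. There is $C_0$ such that, for every $\e>0$, one can choose
$\eta>0$ with the following property. For all $j\in\bN$ and $A\ge0$, and all large $N$,
\[
\sum_{\bx\in\mathcal X_j}\bE\big[(Z_h(\cA_{\bx})\wedge N^A)^\theta\big]\le N^{C_0+\e j}.
\]
\end{proposition}

\begin{proof}
We prove the bound with $3\e$ in place of $\e$, for $\e<1$. Take $k_N,\ell_N$ from Lemma
\ref{lem:stretch}. Put $M_y:=Z_h(y+\cS(k_N,\ell_N))$ and $E_y:=\{M_y\ge N^{3/\theta}\}$.

\textbf{Step (1): there is room near a thin point.} For a constant $C_1$ depending only on
$\gamma$, we say that $y$ is \emph{vacant} for $S$ if
\[
S\cap[y-R,y)\ne\emptyset,\qquad S\cap[y,y+\ell_N]=\emptyset,\qquad
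\max_{y\le z\le y+\ell_N}\sum_{s\in S}\gamma(z-s)\le C_1\eta .
\]
We claim that if $x$ is $\eta$-thin in $S$, then some $y\in(x,x+R]$ is vacant for $S$. Indeed,
\[
\frac1R\sum_{y=x+1}^{x+R}(1+|s-y|)^{-a}\le C(R+|s-x|)^{-a}.
\]
So at least half of these $y$ satisfy $\sum_{s\in S}(1+|s-y|)^{-a}\le2C\eta$. At most $(3R)^a$
points of $S$ are within distance $2R$ of $x$, so only $o(R)$ of these $y$ are within distance
$2\ell_N$ of $S$. Any remaining $y$ is vacant, which proves the claim.

Let $\mathcal Y_j$ be the set of $\by\in\llbracket N+R\rrbracket^j$ with $y_{i+1}-y_i\ge2R$
for all $i<j$. Let $\cB_{\by}$ be the family of sets $S\subset\NN$ for which $y_1,\dots,y_j$ are
vacant, and put $F_{\by}:=(Z_h(\cB_{\by})\wedge N^A)^\theta$. The claim and subadditivity give
\begin{equation}\label{e:xy}
\sum_{\bx\in\mathcal X_j}(Z_h(\cA_{\bx})\wedge N^A)^\theta\le
R^j\sum_{\by\in\mathcal Y_j}F_{\by}.
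\end{equation}

\textbf{Step (2): insertion is cheap.} Let $S\in\cB_{\by}$ and $T_i\in y_i+\cS(k_N,\ell_N)$.
Inserting $T_i$ creates one connecting jump of length at most $R$ and shortens at most one
existing jump. By \eqref{e:potter},
\[
\pi(S\cup T_1\cup\dots\cup T_j)\ge(cK(R))^j\pi(S)\prod_i\pi(T_i),
\]
and $K(R)=N^{-o(1)}$. Moreover,
\[
\beta^2\sum_i\cE(S,T_i)+\beta^2\sum_{i<i'}\cE(T_i,T_{i'})
\le\beta^2jk_NC_1\eta+Cj^2k_N^2R^{-a}\le\frac\e2j\log N,
\]
if we choose $\eta$ with $\beta^2C_\e C_1\eta\le\e/4$. This choice does not depend on $j$ or
$A$. For fixed $\by$, the union determines $S,T_1,\dots,T_j$. Hence
$U_{2N,h}\ge N^{-\e j}Z_h(\cB_{\by})\prod_iM_{y_i}$. In particular,
\begin{equation}\label{e:insert}
F_{\by}\le N^{(\e-3)j}\,U_{2N,h}^\theta\quad\text{on }E_{\by}:=E_{y_1}\cap\dots\cap E_{y_j}.
\end{equation}

\textbf{Step (3): there are few rare stretches.} Let $X$ be the number of
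$y\in\llbracket N+R\rrbracket$ for which $E_y$ occurs, and fix an integer $q\ge A+6j$. If
$X>qR$, then $q$ of these sites are at mutual distances at least $R$. For fixed sites
$z_1,\dots,z_q$ with this spacing, the interaction between the stretches is at most
$Cq^2k_N^2R^{-a}=o(1)$. So \eqref{e:decouple} with $V=0$ and \eqref{e:apriori} give
$\bE[\prod_iM_{z_i}^\theta]\le2D_{k_N}^q$. By Markov's inequality, for large $N$,
\begin{equation}\label{e:few}
\bP(X>qR)\le(2N)^q\cdot2D_{k_N}^qN^{-3q}\le N^{-q}.
\end{equation}

\textbf{Step (4): conclusion.} The functions $F_{\by}$ and $\mathbf 1_{E_y}$ are
non-decreasing in $\omega$, and $E_{\by}$ occurs for at most $X^j$ vectors $\by$. We use Lemmas
\ref{lem:gauss}(ii) and \ref{lem:stretch}, and then \eqref{e:insert} and \eqref{e:few}:
\[
N^{-(3+\e)j}\sum_{\by}\bE[F_{\by}]\le\bE\Big[\sum_{\by}F_{\by}\mathbf 1_{E_{\by}}\Big]
\le(qR)^jN^{(\e-3)j}\,\bE[U_{2N,h}^\theta]+(2N)^jN^{A-q}.
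\]
By \eqref{e:apriori}, $\bE[U_{2N,h}^\theta]\le(2N)^3D_{2N}$, which is bounded by a fixed power
of $N$. Since $R=N^{o(1)}$, the result follows from \eqref{e:xy}.
\end{proof}

\subsection{Two consequences}

The first consequence controls the sum over the endpoint. It also shows that $h_c$ belongs to
a critical pair.

\begin{lemma}\label{lem:endpoint}
Let $(h,\theta)$ be critical and $\e,A>0$. For large $N$ and all $k\le N$,
\begin{equation}\label{e:endpoint}
\Sigma_k:=\sum_{n=0}^N\bE\big[(Z_h(k,n)\wedge N^A)^\theta\big]\le k^{C}N^\e,
\end{equation}
where $C$ depends only on $\alpha$ and $H$. Moreover, $\theta\ge\frac1{1+\alpha}$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:key} at the size $N':=\lceil N^{3/a}\rceil$, with a small
$\e'$ and a large $j$. Let $G:=3R_{N'}\lceil k^{2/a}\rceil$. Given
$n_1,\dots,n_j\in\{0,\dots,N\}$, put $x_0=0$ and $x_i=x_{i-1}+2G+n_i$. Consider the sets
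\[
\{x_1,\dots,x_j\}\cup S_1\cup\dots\cup S_j,\qquad S_i\in\cA_i:=x_{i-1}+G+\cS(k,n_i).
\]
We have $k^2G^{-a}\to0$ uniformly in $k$. So for large $N$ these sets belong to $\cA_{\bx}$,
and the total interaction between their $2j$ parts is at most $1$. Thus
\[
Z_h(\cA_{\bx})\wedge N^{Aj}\ge e^{-\beta^2}K(G)^{2j}
\prod_{i=1}^j\big(w_h(\{x_i\})\wedge1\big)\big(Z_h(\cA_i)\wedge N^A\big).
\]
The map $(n_i)\mapsto\bx$ is injective. Lemma \ref{lem:gauss}(ii) and Proposition
\ref{prop:key} therefore give $(cK(G)^2\Sigma_k)^j\le(N')^{C_0+\e'j}$. Taking $j$-th roots, we
obtain \eqref{e:endpoint}.

Finally, $\Sigma_2\ge c\sum_{n=1}^NK(n)^\theta$. By \eqref{e:endpoint}, this sum grows more
slowly than every power of $N$. Hence $(1+\alpha)\theta\ge1$.
\end{proof}

\begin{lemma}\label{lem:thetac}
There is $\theta_c\in[\frac1{1+\alpha},1)$ such that $(h_c,\theta_c)$ is critical.
\end{lemma}

\begin{proof}
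Recall that $h_c>0$ by Proposition \ref{prop:pos}. For $h\in(0,h_c]$, let $\theta(h)$ be the
largest $\theta\in[0,1]$ with $h+\Lambda(\theta)\le0$. It exists by Proposition
\ref{prop:Lambda}, and $\theta(h)<1$ because $\Lambda(1)=0$. If $h<h_c$, then $\theta(h)>0$,
since $\Lambda$ is continuous at $0$. So $(h,\theta(h))$ is critical, and Lemma
\ref{lem:endpoint} gives $h+\Lambda(\frac1{1+\alpha})\le0$. Letting $h\uparrow h_c$, we find
$\theta_c:=\theta(h_c)\ge\frac1{1+\alpha}$.
\end{proof}

The second consequence excludes trajectories with polynomially many contacts.

\begin{lemma}\label{lem:many}
Let $\e\in(0,1)$, $A>0$ and $J:=\lceil N^\e\rceil$. Let $\cA$ be the family of all subsets of
$\NN$ with $J$ points. For large $N$, we have $\bP(Z_{h_c}(\cA)\ge N^{-A})\le N^{-2}$.
\end{lemma}

\begin{proof}
Write $Z=Z_{h_c}$, $\theta=\theta_c$ and $z=N^{-A}/2$. Take $\eta$ from Proposition
\ref{prop:key}, applied with $\theta\e/4$ in place of $\e$. Let $\cA'\subset\cA$ consist of the
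sets with fewer than $J/2$ points that are $\eta$-thin, and let $\cA'':=\cA\setminus\cA'$.

For $S\in\cA'$,
\[
\frac{\eta J}2\le\sum_{x,s\in S}(R+|s-x|)^{-a}\le6m_NJR^{-a}+C\cE^{\rm far}(S).
\]
Hence $\cE^{\rm far}(S)\ge cJ$, and so $Z(\cA')\le e^{-c'J}\Xi_N$. By Lemma \ref{lem:far},
$\bP(Z(\cA')\ge z)$ decays faster than every power of $N$.

A set $S\in\cA''$ has at least $J/(6R)$ thin points in one residue class modulo $3R$. For fixed
$j$ and large $N$, it therefore belongs to at least $N^{\e j/2}$ of the families $\cA_{\bx}$.
On the event $\{Z(\cA'')\ge z\}$ we get
\[
\sum_{\bx}(Z(\cA_{\bx})\wedge1)^\theta\ge\Big(\sum_{\bx}Z(\cA_{\bx})\wedge1\Big)^\theta
\ge\Big(z\sum_{\bx}\frac{Z(\cA_{\bx}\cap\cA'')}{Z(\cA'')}\Big)^\theta
\ge\big(zN^{\e j/2}\big)^\theta .
\]
The first inequality uses $\theta<1$. Markov's inequality and Proposition \ref{prop:key} give
$\bP(Z(\cA'')\ge z)\le z^{-\theta}N^{C_0-\theta\e j/4}$. It remains to take $j$ large.
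\end{proof}

\subsection{The critical window}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $\e<1$. We keep the notation $J$, $\cA$ and $\theta=\theta_c$ of Lemma
\ref{lem:many}.

\textbf{Step (1): proof of \eqref{e:contacts}.} Fix $A'>0$. By Lemma \ref{lem:many},
\eqref{e:apriori} and the Borel--Cantelli lemma, a.s.\ for large $N$ we have
$Z_{h_c}(\cA)\le N^{-A'}$ and $U_{N,h_c}\le N^{C_2}$, where $C_2$ does not depend on $A'$. Cut
a set with at least $J$ points into $q\ge1$ consecutive groups of $J$ points and a remainder of
fewer than $J$ points. Since $N^{-\e}\le2/J$, \eqref{e:sub} gives, for all $h\le h_c+N^{-\e}$,
\begin{equation}\label{e:tail}
\sum_{S\subset\NN,\ |S|\ge J}w_h(S)\le(1+U_{N,h_c})\sum_{q\ge1}e^{2(q+1)}Z_{h_c}(\cA)^q
\le CN^{C_2-A'}.
\end{equation}
Here $A'$ is arbitrary, and $\tZ\ge\bar K(N)=N^{-\alpha+o(1)}$. This proves
\eqref{e:contacts}, and also the lower bound in \eqref{e:critZ}.

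\textbf{Step (2): proof of \eqref{e:critZ}.} Decreasing $\e$ enlarges the range of $h$. So it
suffices to show that, with probability tending to one, $\tZ\le N^{-\alpha+C\e}$ for all
$h\le h_c+N^{-\e}$, with $C$ independent of $\e$. By \eqref{e:tail}, we may discard the sets
with at least $J$ points. For the other sets, $w_h(S)\le e\,w_{h_c}(S)$, and one of the gaps of
$\{0\}\cup S\cup\{N\}$ has length at least $d:=\lceil N/J\rceil$. Cut at such a gap. By
\eqref{e:potter}, \eqref{e:rep} and \eqref{e:sub}, the remaining part of $\tZ$ is at most
\begin{equation}\label{e:bigjump}
CX^+\big(\bar K(d)+K(d)X^-\big),
\end{equation}
where, with both sums taken over $S\subset\NN$ with $|S|<J$,
\[
X^+:=1+\sum_SK(\min S)\,w_{h_c}(S),\qquad X^-:=\sum_Sw_{h_c}(S)\,\bar K(N-\max S).
\]
Since $\theta\ge\frac1{1+\alpha}$, we have $\sum_{x\le N}K(x)^\theta\le N^{o(1)}$ and
$\sum_{x<N}\bar K(x)^\theta\le N^{\theta+o(1)}$. Decompose $X^\pm$ according to $|S|$,
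$\min S$ and $\max S$. On the event $\Omega_N:=\{U_{N,h_c}\le N^{C_2}\}$, each resulting
partition function is at most $N^{C_2}$. Subadditivity and \eqref{e:endpoint} then give
\[
\bE[(X^+)^\theta;\Omega_N]\le N^{C\e},\qquad\bE[(X^-)^\theta;\Omega_N]\le N^{\theta+C\e}.
\]
Thus, with probability tending to one, $X^+\le N^{C'\e}$ and $X^-\le N^{1+C'\e}$. Inserting
these bounds in \eqref{e:bigjump} proves \eqref{e:critZ}.

\textbf{Step (3): proof of \eqref{e:nu}.} Let $h\downarrow h_c$ and
$N:=\lfloor(h-h_c)^{-1/\e}\rfloor$. By \eqref{e:critZ}, $\tZ\to0$ in probability. Hence
$\xi(\beta,h)\ge N$ for $h$ close to $h_c$. Since $\e$ is arbitrary, \eqref{e:nu} follows.
\end{proof}

\appendix

\section{Some auxiliary results}\label{app}

The first lemma is Toninelli's replica coupling argument \cite{Ton08}. We include the proof to
show that it only needs $\cE(S,S')\ge0$.

\begin{lemma}\label{lem:replica}
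For every probability measure $Q$ on a family $\cA$,
\[
\bE\log Q\big[\exp^\diamond(\beta\omega(S))\big]\ge
-\log Q^{\otimes2}\big[e^{2\beta^2\cE(S,S')}\big].
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ and $\lambda\ge0$, let
\[
\psi(t,\lambda):=\frac12\bE\log Q^{\otimes2}\Big[\exp^\diamond(\sqrt t\beta\omega(S))
\exp^\diamond(\sqrt t\beta\omega(S'))\,e^{\lambda\beta^2\cE(S,S')}\Big].
\]
Let $\langle\cdot\rangle$ be the average over two independent pairs $(S_1,S_2)$ and
$(S_3,S_4)$ drawn from the associated Gibbs measure. Gaussian integration by parts gives
\[
\partial_t\psi=\frac{\beta^2}2\bE\langle\cE(S_1,S_2)\rangle-\beta^2\bE\langle\cE(S_1,S_3)\rangle,
\qquad\partial_\lambda\psi=\frac{\beta^2}2\bE\langle\cE(S_1,S_2)\rangle\ge0.
\]
Hence $\partial_t\psi\le\partial_\lambda\psi$, and so $\psi(t,1)\le\psi(0,1+t)\le\psi(0,2)$. Put
$y(t):=-\psi(t,0)$, so that $y(0)=0$. At $\lambda=0$ the four sets are i.i.d. By this and
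convexity in $\lambda$,
\[
y'(t)=\partial_\lambda\psi(t,0)\le\psi(t,1)-\psi(t,0)\le\psi(0,2)+y(t).
\]
Therefore $y(1)\le(e-1)\psi(0,2)\le2\psi(0,2)$, which is the claim.
\end{proof}

In the next two lemmas we assume that $L\asymp1$. Recall $I_B$ and $p$ from \eqref{e:IB}.

\begin{lemma}\label{lem:IB}
Let $\alpha<1$. There are $c_0,C>0$ such that
$\bE_\tau[\exp(c_0\sum_{i=1}^nI_{B_i}(\tau))]\le C^n$ for all disjoint intervals
$B_1,\dots,B_n$.
\end{lemma}

\begin{proof}
By the renewal property at the first point of $\tau$ in each interval, it suffices to consider
one interval $[0,r)$. There is $c_1\in(0,1)$ such that
$\bE_\tau[e^{-t\tau_1}]\le e^{-c_1t^\alpha}$ for $t\in[0,1]$. For $m\le r$, the choice
$t=(c_1m/2r)^p$ gives
\[
\bP_\tau(|\tau\cap[0,r)|>m)=\bP_\tau(\tau_m<r)\le e^{tr-c_1mt^\alpha}=e^{-tr}
=e^{-c(m/r^\alpha)^p}.
\]
So $I_{[0,r)}(\tau)$ has exponential tails, uniformly in $r$.
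\end{proof}

\begin{lemma}\label{lem:tree}
Let $\alpha<\frac12$ and $N\ge2$. Let $\cD$ be the dyadic tree of an integer interval whose
length is a power of two not exceeding $8N$. Let $\cT$ be the set of intervals of $\cD$ that
meet both of two independent renewals $\tau,\tau'$. Then
$\bP_{\tau,\tau'}(|\cT|\ge n)\le N^Ce^{-cn}$ for all $n$.
\end{lemma}

\begin{proof}
For $B_1,\dots,B_l\in\cD$, put $z_i:=\min B_i$ and $\Delta_i:=z_{i+1}-z_i$. Call the sequence
\emph{separated} if $\Delta_i\ge|B_i|\vee|B_{i+1}|$ for all $i<l$. In that case, let
$\rho:=\prod_{i<l}\Delta_i/|B_i|\ge1$. Subsequences of separated sequences are separated.

\textbf{Step (1): a first moment bound.} Start the renewal from a point $x<z$. By
\eqref{e:ren}, the probability that its first point in $[z,\infty)$ is $y$ equals
\[
\sum_{0\le n<z-x}u(n)K(y-x-n)\le C(z-x)^{\alpha-1}(1+y-z)^{-\alpha}.
\]
For a separated sequence, we also have
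\[
\sum_{x\in B_i}(1+x-z_i)^{-\alpha}(z_{i+1}-x)^{\alpha-1}\le C(|B_i|/\Delta_i)^{1-\alpha}.
\]
If $\tau$ meets $B_1$ and $l\geq2$, then $z_2\ge1$. Summing over the first points of $\tau$ in
$B_2,\dots,B_l$, we get
\[
\bP_\tau(\tau\text{ meets }B_1,\dots,B_l)\le C^lN^2\rho^{-(1-\alpha)}.
\]
The factor $N^2$ accounts for the last sum and for the missing term $i=1$ of $\rho$.

Let $\delta:=\frac12-\alpha>0$. By telescoping,
\[
\rho^{-1-\delta}\le8N\prod_{i<l}\Big(\frac{|B_i|}{\Delta_i}\Big)^{1+\delta/2}
\Big(\frac{|B_{i+1}|}{\Delta_i}\Big)^{\delta/2}.
\]
Fix $B_{i+1}$, and powers of two $\Delta\ge|B_{i+1}|$ and $r\le\Delta$. There are at most
$\Delta/r$ intervals $B_i$ with $|B_i|=r$ and $\Delta_i\in[\Delta,2\Delta)$. So the sum of the
$i$-th factor over $B_i$ is bounded by a constant. We sum over $B_1,\dots,B_l$ in this order
and use $2(1-\alpha)-\delta=1+\delta$. This gives $C_1\geq2$ such that, for all $l$,
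\begin{equation}\label{e:first}
\bE_{\tau,\tau'}\Big[\sum_{B_1,\dots,B_l\in\cT\text{ separated}}\rho^\delta\Big]\le N^CC_1^l .
\end{equation}

\textbf{Step (2): a separated sequence that controls $\cT$.} Go through $\cT$ in order of
increasing length. Keep $B$ if $|\min B-\min B'|\ge|B|$ for all previously kept $B'$. Ordered
from left to right, the kept intervals form a separated sequence $B_1,\dots,B_l$. We claim that
\begin{equation}\label{e:size}
|\cT|\le C(l+\log\rho+\log N).
\end{equation}
Let $\cT^*$ be the set of intervals of $\cD$ that contain some $B_i$. For each $B\in\cT$,
either $B$ or its left neighbor of the same length is in $\cT^*$. So $|\cT|\le2|\cT^*|$.

For $B\in\cT^*$, let $B_i$ be the last kept interval contained in $B$. We say that $B$ is of
type I if $i=l$ or $\Delta_i\ge|B|/2$, and of type II otherwise. The number of intervals of
type I is at most $C(l+\log\rho+\log N)$. If $B$ is of type II, then $B_i$ lies in the right
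half of $B$, and $B_{i+1}$ lies in the left half of its right neighbor $B'$. Thus $B'$ is of
type I, or it contains kept intervals in both of its halves. Fewer than $l$ intervals have the
latter property. This proves \eqref{e:size}.

\textbf{Step (3): tails.} Applying \eqref{e:first} to the subsequences of the kept sequence,
we get $\bE_{\tau,\tau'}\binom lq\le N^CC_1^q$ for every $q$. Markov's inequality with
$q=\lfloor n/(eC_1)\rfloor$ yields $\bP_{\tau,\tau'}(l\ge n)\le N^Ce^{-cn}$. By
\eqref{e:first} again,
\[
\bP_{\tau,\tau'}(l\le\e n,\ \log\rho\ge n)\le N^CC_1^{\e n+1}e^{-\delta n}.
\]
For small $\e$, these two bounds and \eqref{e:size} give the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale08} K.~S. Alexander. The effect of disorder on polymer depinning transitions.
\emph{Comm. Math. Phys.} 279 (2008).

\bibitem{AZ09} K.~S. Alexander and N. Zygouras. Quenched and annealed critical points in
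polymer pinning models. \emph{Comm. Math. Phys.} 291 (2009).

\bibitem{BE65} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a
sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{Ber13} Q. Berger. Comments on the influence of disorder for pinning model in
correlated Gaussian environment. \emph{ALEA} 10 (2013).

\bibitem{Ber14} Q. Berger. Pinning model in random correlated environment: appearance of an
infinite disorder regime. \emph{J. Stat. Phys.} 155 (2014).

\bibitem{BP15} Q. Berger and J. Poisat. On the critical curves of the pinning and copolymer
models in correlated Gaussian environment. \emph{Electron. J. Probab.} 20 (2015).

\bibitem{BGT89} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}.
Cambridge University Press, 1989.

\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}.
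Oxford University Press, 2013.

\bibitem{CDDHLS} X. Chen, V. Dagard, B. Derrida, Y. Hu, M. Lifshits and Z. Shi. The
Derrida--Retaux conjecture on recursive models. \emph{Ann. Probab.} 49 (2021).

\bibitem{DGLT09} B. Derrida, G. Giacomin, H. Lacoin and F.~L. Toninelli. Fractional moment
bounds and disorder relevance for pinning models. \emph{Comm. Math. Phys.} 287 (2009).

\bibitem{DR14} B. Derrida and M. Retaux. The depinning transition in presence of disorder: a
toy model. \emph{J. Stat. Phys.} 156 (2014).

\bibitem{Don97} R.~A. Doney. One-sided local large deviation and renewal theorems in the case
of infinite mean. \emph{Probab. Theory Related Fields} 107 (1997).

\bibitem{Gia11} G. Giacomin. \emph{Disorder and Critical Phenomena Through Basic Probability
Models}. Lecture Notes in Mathematics 2025, Springer, 2011.

\bibitem{GLZ26} G. Giacomin, A. Legrand and M. Zamparo. The localized phase of pinning models
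with correlated Gaussian disorder. arXiv:2604.01137.

\bibitem{GT06} G. Giacomin and F.~L. Toninelli. Smoothing effect of quenched disorder on
polymer depinning transitions. \emph{Comm. Math. Phys.} 266 (2006).

\bibitem{Hed72} L.~I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math.
Soc.} 36 (1972).

\bibitem{Junk} S. Junk. Fluctuations of partition functions of directed polymers in weak
disorder beyond the $L^2$-phase. arXiv:2202.02907.

\bibitem{Kah85} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9
(1985).

\bibitem{LS17} H. Lacoin and J. Sohier. Disorder relevance without Harris criterion: the case
of pinning model with $\gamma$-stable environment. \emph{Electron. J. Probab.} 22 (2017).

\bibitem{Lan72} N.~S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{LSWZ} Z. Li, J. Song, R. Wei and H. Zhang. On a pinning model in correlated Gaussian
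random environments. arXiv:2501.00445.

\bibitem{LSWZ26} Z. Li, J. Song, R. Wei and H. Zhang. On a fractional stochastic heat equation
arising from the disordered pinning model. arXiv:2603.01823.

\bibitem{Pit82} L.~D. Pitt. Positively correlated normal variables are associated. \emph{Ann.
Probab.} 10 (1982).

\bibitem{SWW26} J. Song, M. Wang and R. Wei. Scaling limit for the pinning model in correlated
Gaussian environment beyond the $L^2$-regime. arXiv:2609.03607.

\bibitem{TC01} L.-H. Tang and H. Chat\'e. Rare-event induced binding transition of
heteropolymers. \emph{Phys. Rev. Lett.} 86 (2001).

\bibitem{Ton08} F.~L. Toninelli. A replica-coupling approach to disordered pinning models.
\emph{Comm. Math. Phys.} 280 (2008).

\bibitem{WH83} A. Weinrib and B.~I. Halperin. Critical phenomena in systems with
long-range-correlated quenched disorder. \emph{Phys. Rev. B} 27 (1983).

\end{thebibliography}

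\end{document}
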